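\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\clm}{\mathbf{CLM}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\ada}{\mbox{\large $\sqcap$}}
\newcommand{\ade}{\mbox{\large $\sqcup$}}
\newcommand{\pall}{\mbox{$\bigwedge$}}
\newcommand{\pex}{\mbox{$\bigvee$}}
\newcommand{\st}{{!}}
\newcommand{\cost}{{?}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Mono}{\mathrm{Mono}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\elz}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ \rule{2.5mm}{2.5mm}\vspace{.15in}}

\title{Clarithmetic with memory: a complete calculus\\ for computability logic with recurrences}
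\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a system $\clm$ of clarithmetic whose language has parallel and branching recurrences and general game letters, along with the parallel, choice and blind operators. It consists of affine logic over a classical base theory $\T$, axioms for computing with numbers, and four axioms about write-once memory. We show that $\clm$ is sound and intensionally complete with respect to constructively $\T$-provable validity. This means that a formula $X$ is a theorem iff, for some machine $\cal M$, $\T$ proves that $\cal M$ wins $X$ under every interpretation. Over its weakest base, $\clm$ is an effectively axiomatized conservative extension of Japaridze's {\bf CLA9}. Over the base of all classical truths, its theorems are exactly the valid formulas. Thus computability logic in this language is axiomatized, relative to classical truth, by finitely many schemes. In the absence of branching recurrence, the $\omega$-rule can replace the oracle for truth; in its presence, it cannot.
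\end{abstract}

\section{Introduction}

This paper continues the study of {\em clarithmetic}, that is, arithmetic based on {\em computability logic} (CoL), begun by Japaridze in \cite{cla4,cla5,cla8}. The last of those papers proves that its system {\bf CLA9} derives a sentence $X$ exactly when, for some machine $\cal M$, $\pa$ proves that $\cal M$ solves $X$. Its system {\bf CLA10} does the same for sentences of which $\pa$ merely proves that a solution exists. So these systems know as much about computability as their classical base does.

Their sentences, however, describe only games with a bounded number of moves, and this is still the language of the recent survey \cite{baby}. CoL was designed for much more: for a server that answers requests forever, for a reduction that uses its oracle arbitrarily often, and for reductions between such tasks. These are expressed with the {\em recurrence} operators and the parallel quantifiers. Finding a deductive apparatus for them has been a central aim of CoL since \cite{Jap03}, and the known completeness theorems each give up a part of the language. Systems {\bf CL4} \cite{tcs2} and {\bf CL18} \cite{cl18} have no recurrences. System {\bf CL12} \cite{lbcs} has no general letters, and allows branching recurrence only at the outermost level of an antecedent. System {\bf CL15} \cite{taming} allows it anywhere, but has no choice operators or quantifiers. Less is known about parallel recurrence \cite{xu}.

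We prove the analogues of the two theorems of \cite{cla8} for a language that has all of these operators at once, in arbitrary nesting, and both elementary and general atoms. The proof in \cite{cla8} does not carry over. It follows a play move by move, each move shortens the formula, and at the end a classical formula, the {\em elementarization} of the last position, decides who has won. With recurrences there is no last position. Moreover, a strategy may have to coordinate infinitely many components, and in the case of branching recurrence uncountably many, while logical rules treat components separately.

What the components lack is a shared memory, and it turns out that they lack nothing else. Think of a function $\tau$ as the eventual content of a memory whose cells can be written once, with $0$ standing for ``empty''. Let $K(t)$ be the problem $\ade y(y=t)$ of telling the value of $t$, and let $D(\beta)$ say that values of $\beta$ are supplied on demand. Our first new axiom is {\bf Recording}:
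\begin{equation}\label{rec}
\exists\beta\bigl(D(\beta)\wedge\pall z\,\ada x\,(\beta^{\#}(z)=x')\bigr).
\end{equation}
Here $\beta$ is a log, and $\beta^{\#}$ is the memory that it describes. The second conjunct invites the environment to put anything into any cell, and promises that this is what the cell contains. The justification is simple: keep a log of what the environment does. The quantifier $\exists\beta$ is blind, so it may be witnessed by the log of the whole, infinite, play.

Next, let $\Ch(\tau,\sigma)$ be the resource that lets its user write to $\tau$ and read from $\sigma$. We write $\st$ and $\cost$ for branching recurrence and corecurrence. The two {\bf Thread} axioms
\begin{equation}\label{thr}
\Ch(\tau,\sigma)\to\st\exists\xi\,\Ch(\tau_\xi,\sigma_\xi),\qquad\qquad \Ch(\tau,\sigma)\to\cost\,\Ch(\tau_\xi,\sigma_\xi)
\end{equation}
say that this resource can be shared out among threads, thread $\xi$ receiving the cells that lie along it. The fourth axiom, {\bf Matching}, lets us exchange the occurrences of a general letter for pieces of memory. With these axioms a formula can be derived from a classical statement about the eventual contents of two memories, one for each player.

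The resulting system $\clm[\T]$ has a classical base theory $\T$ as a parameter. Theorem \ref{main} says that it proves $X$ iff $\T$ proves, of some particular machine, that it wins $X$ under every interpretation. Theorem \ref{plus} is the nonconstructive version. For recursively enumerable $\T$ these are effectively axiomatized theories. When $\T$ contains all truths, Theorem \ref{main} becomes a completeness theorem for the logic itself: every valid formula is derivable, and only classical statements are taken on trust. Theorem \ref{omega} removes even that trust for the first-order language without $\st,\cost$, at the cost of the $\omega$-rule. It also shows that for the whole language neither the $\omega$-rule nor true first-order arithmetic would be enough.

Completeness for validity is thus relative, in the sense of Cook \cite{cook}, and we make no claim about whether the valid formulas of pure logical fragments are recursively enumerable. We do not treat complexity bounds, or the sequential and toggling operators that were added to CoL later.

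Several ideas are borrowed. The plan of deriving $X$ from ``$\cal M$ wins $X$'' by induction on $X$ is that of \cite{cla8}, and it parallels Troelstra's characterization of realizability \cite{troelstra}. Recording is a relative of Kripke's schema and of the prophecy variables of Abadi and Lamport \cite{al}; write-once cells are familiar from parallel programming \cite{arvind}. Matching is an infinitary version of the rule of {\bf CL4} that trades two general atoms for a fresh elementary one. Expressing choice quantifiers through $K$ resembles Lifschitz's use of calculable numbers \cite{lif}.

\section{Technical preliminaries}

{\bf Language.} We use three sorts of variables. The letters $x,y,z,\ldots$ range over $\mathbb N$, and $\alpha,\beta,\xi,\sigma,\tau$ over $\mathbb N^{\mathbb N}$. For each $n$, {\em predicate variables} $W$ range over subsets of $\mathbb N^n\times\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$. The atoms are $s=t$, $W(\vec t,\varphi,\psi)$ and $P(\vec t\,)$, where $s,t,\vec t$ are number terms, $\varphi,\psi$ are function terms and $P$ is a {\em general letter}. Formulas are built from atoms and negated atoms by the following dual pairs of operators:
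\[\wedge,\vee;\qquad \sqcap,\sqcup;\qquad \ada x,\ade x;\qquad \pall x,\pex x;\qquad \st,\cost;\qquad \forall v,\exists v\ \ (v\mbox{ of any sort}).\]
For compound $A$, $\neg A$ is the De Morgan dual, and $A\to B$ is $\neg A\vee B$. Parallel recurrence and corecurrence are $\pall x$ and $\pex x$ with $x$ vacuous. An elementary letter $p(\vec x)$ of CoL is rendered as $\alpha(\seq{\vec x})=0$, where $\seq{\ }$ is a primitive recursive bijective tupling.

A formula is {\bf elementary} if it has no general letters and no operators except $\neg,\wedge,\vee,\forall,\exists$. It is {\bf arithmetical} if, in addition, it quantifies only over numbers. Number terms are built from variables by $0,{}',+,\times$, application $\varphi(t)$, and $\mu xE$ for arithmetical $E$ (the least $x$ with $E$, or else $0$). Function terms are variables and expressions $\lambda x.t$. So every arithmetically definable operation on numbers and functions is expressed by a term.

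The classical theory $\T_0$ has the Peano axioms with induction for arithmetical formulas, the defining axioms for $\lambda$ and $\mu$, extensionality of predicate variables in their function arguments, and comprehension $\exists W\forall\vec x\forall\tau\forall\sigma(W(\vec x,\tau,\sigma)\leftrightarrow E)$ for arithmetical $E$ not containing $W$. It is conservative over $\pa$. Indeed, a model of $\pa$ expands to a model of $\T_0$ by adding its definable functions and the predicates that are arithmetically definable from number parameters. A {\bf base} is any classical theory in the elementary language that contains $\T_0$.

\medskip
\noindent{\bf Games.} We recall the definitions from \cite{fin,cl18}. A run is a sequence of moves, each labeled by one of the players $\top$ (machine) and $\bot$ (environment). A game specifies a nonempty prefix-closed set of legal finite runs, and a winner for every run whose finite prefixes are all legal. Such runs are called legal too. In any other run, the player who makes the first illegal move {\bf offends} and loses.

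A run $\Upsilon$ is a {\bf $\wp$-delay} of $\Gamma$ if each player makes the same sequence of moves in both, and every move of the opponent that precedes a given move of $\wp$ in $\Gamma$ also precedes it in $\Upsilon$. Equivalently, $\Gamma$ is a delay of $\Upsilon$ for the opponent of $\wp$. A game is {\bf static} if, for either $\wp$, both ``$\wp$ does not offend'' and ``$\wp$ wins'' pass from each run to its $\wp$-delays. A machine (an HPM) {\bf wins} a game if $\top$ wins every run that the machine generates, whatever the environment does. We identify machines with their codes.

Negation exchanges the players, and each disjunctive operator is the dual of its conjunctive partner. In $A\wedge B$ and $\pall xA$, the components are played side by side and $\top$ must win all of them. In $A\sqcap B$ and $\ada xA$, player $\bot$ selects the component to be played, and loses if it never does. In $\forall vA$ no value of $v$ is announced, and $\top$ must win the run for every value.

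For $\st A$ we use the definition of \cite{newface}, shown there to be equivalent to the original one. A {\bf thread} is an infinite bitstring. A move has the form $w.m$, where $w$ is a finite bitstring, and counts as the move $m$ in every thread extending $w$. A run is legal if it is a legal run of $A$ in every thread, and $\top$ wins it if it wins in every thread. All of these operations preserve the static property.

An {\bf interpretation} assigns to each general letter $P$ a family of static games $P(\vec c\,)$ that have the same legal runs. This is the usual unistructurality condition, which we impose on all argument places. An elementary atom is a game without moves, won by $\top$ iff it is true. It follows that the legal runs of a formula do not depend on the values of its variables.

A formula $A$ is {\bf valid} if a single machine wins it under every interpretation and all values of its free variables. The machine is not told those values. For sentences this is uniform validity over the universe $\mathbb N$, and for sentences without general letters it is computability. Runs are coded by functions, and interpretations by functions and predicates. So ``machine $e$ wins $A$ under every interpretation and valuation'' is naturally expressed by an elementary formula
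\[\Val_A(e).\]
If $E$ is elementary, $\T_0$ proves that $\exists e\Val_E(e)$ is equivalent to the universal closure of $E$.

We rely on the following known results; see \cite{fin}, and \cite{newface,taming} for the present form of $\st$. Clause (b) for affine logic goes back to Blass \cite{blass}.

\begin{fact}\label{known}
(a) From machines $m,n$ one can primitive recursively construct a machine that wins $B$ whenever $A,B$ are static games, $m$ wins $A$ and $n$ wins $A\to B$. Likewise, from $m$ one can construct a machine that wins $\st A$ whenever $m$ wins $A$.

(b) Each theorem of propositional multiplicative-additive affine logic has a machine that wins all of its instances by static games. So does each of $\st(A\to B)\to(\st A\to\st B)$, $\st A\to\st\st A$ and $\st A\to\pall xA$ ($x$ vacuous).
\end{fact}

These results, and the preservation of the static property, are provable in $\T_0$. Their proofs extract subruns from a play, which takes arithmetical comprehension. They check that the subruns are generated by the simulated machines, or are delays of one another, which takes arithmetical induction. The winning conditions are then evaluated by pure logic. The strategies given below are verified in the same manner, and we present the verifications informally.

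\section{$\clm$, a theory of constructively provable validity}

We begin with notation. Put
\begin{align*}
K(t)&=\ade y(y=t), & \Cell(a,b)&=\ada x(a=x')\wedge\bigl(b=0\vee\ade x(b=x')\bigr),\\
D(\beta)&=\st\ada xK(\beta(x)), & \Ch(\tau,\sigma)&=\pall z\,\Cell(\tau(z),\sigma(z)).
\end{align*}
Consider conjunct $z$ of $\Ch(\tau,\sigma)$. The user of this resource {\bf writes} $a>0$ to cell $z$ by choosing $a-1$ in its $\ada x$. The provider {\bf reveals} $b>0$ for cell $z$ by choosing $b-1$ in its $\ade x$. We say that $\Ch(\tau,\sigma)$ {\bf holds} in a play if the provider wins it. This happens iff $\tau(z)=a$ whenever $a$ is written to $z$, and $\sigma(z)$ is revealed for $z$ whenever $\sigma(z)\neq0$. Note that an unwritten cell of $\tau$ may contain anything, and anything may be revealed for an empty cell of $\sigma$.

We use the following arithmetical operations on functions.
\begin{itemize}
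\item $\tau_x(z)=\tau(\seq{x,z})$.
\item Let $\xi|n$ be the code of the bitstring $(\min(\xi(i),1))_{i<n}$. For $a>0$, $\tau_\xi(z)=a$ if there is an $n$ with $\tau(\seq{\xi|n,z})=a+1$ and $\tau(\seq{\xi|i,z})=1$ for all $i<n$. If there are no such $a,n$, then $\tau_\xi(z)=0$. Thus the entry $1$ means ``look further along the thread''.
\item $\beta^{\#}(z)=c+1$ if the first value of $\beta$ of the form $\seq{z,\cdot}+1$ is $\seq{z,c}+1$. If there is no such value, then $\beta^{\#}(z)=0$.
\end{itemize}
We write $\tau\subseteq\tilde\tau$ for $\forall z(\tau(z)=0\vee\tau(z)=\tilde\tau(z))$. The elementary formula $\Mono(W)$ says that $W(\vec x,\tau,\sigma)$ implies $W(\vec x,\tilde\tau,\tilde\sigma)$ whenever $\tilde\tau\subseteq\tau$ and $\sigma\subseteq\tilde\sigma$. For a general letter $P$, the formula $H_P(W)$ is
\[\st\forall\vec x\forall\tau\forall\sigma\bigl(\Ch(\tau,\sigma)\wedge W(\vec x,\tau,\sigma)\to P(\vec x)\bigr)\ \wedge\ \st\forall\vec x\forall\tau\forall\sigma\bigl(\Ch(\sigma,\tau)\wedge\neg W(\vec x,\tau,\sigma)\to\neg P(\vec x)\bigr).\]

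Let $\T$ be a base. The axioms of $\clm[\T]$ are the theorems of $\T$ and the formulas listed below. Here $E$ is elementary, $\Box$ is $\st$ or $\pall x$, an equivalence stands for two implications, and the usual restrictions on substitution apply.

\medskip
\noindent{\em Logical axioms.}
\begin{description}
\item[L1.] All instances of theorems of propositional multiplicative-additive affine logic.
\item[L2.] $\forall vA(v)\to A(t)$, where $t$ has the sort of $v$.
\item[L3.] $\ada xA\leftrightarrow\forall x(K(x)\to A)$.
\item[L4.] $\Box(A\to B)\to(\Box A\to\Box B)$.
\item[L5.] $\st A\to\st\st A$; \ \ $\st A\to\pall xA$, where $x$ is not free in $A$.
\item[L6.] $\pall xA(x)\to A(0)\wedge A(1)$; \ \ $\pall zA(z)\to\pall x\pall yA(\seq{x,y})$; \ \ $\pall xK(x)$.
\item[L7.] $E\to\st E$; \ \ $\pall xE\leftrightarrow\forall xE$; \ \ $K(x)\to\st K(x)$.
\end{description}
{\em Computation axioms.}
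\begin{description}
\item[Basic.] $K(0)$; \ \ $K(x)\to K(x')$; \ \ $K(x)\to(x=0\sqcup x\neq0)$.
\item[Induction.] $K(\alpha(0))\wedge\pall x\bigl(K(\alpha(x))\to K(\alpha(x'))\bigr)\to\ada xK(\alpha(x))$.
\item[Infinite Search.] $\pall xK(\alpha(x))\wedge\exists x(\alpha(x)=0)\to\ade x(\alpha(x)=0)$.
\end{description}
{\em Memory axioms.}
\begin{description}
\item[Recording.] Formula (\ref{rec}).
\item[Thread.] The two formulas (\ref{thr}).
\item[Matching.] $\exists W\bigl(\Mono(W)\wedge H_P(W)\bigr)$, for each general letter $P$.
\end{description}
The rules of inference are
\[\frac{A\qquad A\to B}{B}\,,\qquad\qquad\frac{C\to A}{C\to\forall vA}\ \ (v\mbox{ not free in }C),\qquad\qquad\frac{A}{\Box A}\,.\]

\begin{theorem}\label{main}
Let $\T$ be any base and $X$ any formula. Then $\clm[\T]$ proves $X$ iff $\T\vdash\Val_X(e)$ for some numeral $e$. Such an $e$ can be computed from a $\clm[\T]$-proof of $X$.

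In particular, if $\T$ consists of all true elementary formulas, then $\clm[\T]$ proves exactly the valid formulas.
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{main}}\label{sound}

We construct $e$ by induction on the proof, arguing in $\T$. A theorem of $\T$ is won by the machine that does nothing; all other cases need only $\T_0$.

Modus ponens and the rule for $\st$ are covered by Fact \ref{known}(a). For the rule for $\pall x$, run a copy of the given machine in each conjunct. The rule for $\forall v$ leaves the machine unchanged.

Axioms L1, L5 and the $\st$-case of L4 are covered by Fact \ref{known}(b). Axiom L2, the other case of L4 and the first two formulas of L6 are won by copying moves between corresponding components. For $\pall xK(x)$, choose $n$ in conjunct $n$. In the first two formulas of L7 the two sides are the same game without moves. For the third, repeat the announced value in all threads.

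For L3 from left to right, wait until the environment resolves $K(x)$ by some $c$, choose $c$ in $\ada xA$, and copy moves between the two copies of $A$. For values of $x$ other than $c$, or if no $c$ is announced, the environment loses $K(x)$. From right to left, wait for the choice of $c$ in $\ada xA$, resolve $K(x)$ by $c$, and copy moves.

The Basic axioms are immediate. For Induction, pass each value received for $\alpha(i)$ to conjunct $i$ of the antecedent, and answer a question $n$ with the value received for $\alpha(n)$. For Infinite Search, choose the first $n$ for which the value $0$ is announced. It remains to consider the memory axioms.

\medskip
\noindent{\em Recording.} At its $n$th stage the machine defines $\beta(n)$. It takes the oldest choice of the environment in the second conjunct of (\ref{rec}) that has not been logged yet. If this is the choice of $c$ in component $z$, it puts $\beta(n)=\seq{z,c}+1$; if there is no such choice, it puts $\beta(n)=0$. It answers each question $w.n$ in $D(\beta)$ by $w.\beta(n)$ once that value is defined. Every choice is eventually logged, and each $z$ has at most one. So the function $\beta$ built during the play witnesses $\exists\beta$.

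\medskip
\noindent{\em Thread.} The two formulas (\ref{thr}) have the same legal runs, and one machine wins both. It uses $\Ch$ in the antecedent and provides it in the consequent, as follows.
\begin{itemize}
\item Suppose the environment writes $a$ to cell $z$ in the threads extending $w$. The machine writes $a+1$ to cell $\seq{w,z}$ of the antecedent. It also writes $1$ to each cell $\seq{u,z}$, with $u$ a proper prefix of $w$, that it has not written yet.
\item Suppose $b+1\geq2$ has been revealed for $\seq{w,z}$, and $1$ for $\seq{u,z}$ for all proper prefixes $u$ of $w$. The machine reveals $b$ for cell $z$ in the threads extending $w$.
\end{itemize}
Fix $z$. The strings $w$ arising in the first clause are pairwise incomparable, since a cell is written at most once in each thread. Hence no cell of the antecedent is needed for two different values. The strings arising in the second clause are also pairwise incomparable, since at most one value is revealed for a cell. So all moves of the machine are legal.

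Assume the antecedent holds, and let $\xi$ be any thread. If $a$ is written to $z$ in this thread, then $\tau_\xi(z)=a$ by the first clause. If $\sigma_\xi(z)=b\neq0$, the cells of $\sigma$ that witness this are nonempty and so are correctly revealed. Then the second clause reveals $b$ for $z$ in thread $\xi$. Thus $\Ch(\tau_\xi,\sigma_\xi)$ holds in thread $\xi$, for every $\xi$. This gives both consequents.

\medskip
\noindent{\em Matching.} The machine cannot simply copy the contents of a memory into $P$. An illegal move would lose the whole game, and legality in $P$ may be undecidable. So it will make a move only after the environment has made the same move in the same situation elsewhere.

A {\em record} is a finite or infinite sequence $r=(r_0,r_1,\ldots)$ of positive numbers. Its even-numbered entries belong to player $\bot$ of $P$, and its odd-numbered entries to player $\top$. The entry $1$ is a pass, and the larger numbers code moves bijectively. So $r$ describes a run $\Run(r)$. Let $\tau\oplus\sigma=(\tau(0),\sigma(0),\tau(1),\sigma(1),\ldots)$.

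Call the threads of the first conjunct of $H_P(W)$ {\em positive} and those of the second {\em negative}. The environment has the role $\bot$ of $P$ in positive threads, and the role $\top$ in negative ones. The machine maintains one global set $S$ of finite {\em certified} records, at first containing only the empty record. In each thread it maintains a record $r$, at first empty, and repeats the following step, where $i$ is the length of $r$.
\begin{itemize}
\item Suppose entry $i$ belongs to the role of the environment. Let $a$ code its oldest move in this copy of $P$ that has not been recorded, or let $a=1$ if there is none. Append $a$ to $r$, write $a$ to cell $\lfloor i/2\rfloor$, and put the new $r$ into $S$.
\item Suppose entry $i$ belongs to the role of the machine. If some $a$ has been revealed for cell $\lfloor i/2\rfloor$ and $(r,a)\in S$, append $a$ to $r$ and make the move coded by $a$, if any. Otherwise do nothing.
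\end{itemize}
This can be done in all threads at once. At the start of each stage the machine reads the position and fixes a length $\ell$ no smaller than that of any bitstring used so far. Threads with a common prefix $w$ of length $\ell$ have had the same history. In both conjuncts, the machine performs one step for each of the finitely many $w$, prefixing its moves by $w$. Every thread thus receives infinitely many steps. The current record of a thread is always in $S$, and $S$ is closed under prefixes.

Assume that the environment does not offend. We show by induction on time that the position stays legal and that $\Run(r)$ is a legal position of $P$ for each $r\in S$. Consider a positive thread; negative threads are symmetric. Let $\Delta$ be its actual position in $P$, and $\Theta$ the sequence of its unrecorded $\bot$-moves. A $\bot$-move is recorded only after it is made, so
\begin{equation}\label{delay}
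\mbox{$\Delta$ is a $\top$-delay of $\seq{\Run(r),\Theta}$.}
\end{equation}
Suppose $r$ has just been certified in this thread. Since $\Delta$ is legal, $\bot$ does not offend in its $\bot$-delay $\seq{\Run(r),\Theta}$. The record $r$ without its last entry was certified earlier and describes a legal position. The last entry belongs to $\bot$, so $\Run(r)$ is legal. Suppose instead that the machine has just moved and extended its record to $r\in S$. Then $\Run(r)$ is legal and $\Theta$ has only $\bot$-moves, so $\top$ does not offend in $\seq{\Run(r),\Theta}$. By (\ref{delay}) it does not offend in $\Delta$, and so its move was legal. This completes the induction.

Now let $S$ be the set of all records ever certified, and define the witness $W$. If $\tau\oplus\sigma$ has a finite prefix outside $S$, let $W(\vec c,\tau,\sigma)$ be true iff the last entry of the shortest such prefix belongs to $\bot$. Otherwise let it be true iff $\top$ wins $\Run(\tau\oplus\sigma)$ in $P(\vec c\,)$. This definition is arithmetical in the play and the interpretation.

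To check $\Mono(W)$, assume $W(\vec c,\tau,\sigma)$, $\tilde\tau\subseteq\tau$ and $\sigma\subseteq\tilde\sigma$. We may assume that $\tau\oplus\sigma$ and $\tilde\tau\oplus\tilde\sigma$ differ. If their longest common prefix is outside $S$, then $W$ has the same value on both. Otherwise look at the first difference. It is an entry $0$ of $\sigma$ or an entry $0$ of $\tilde\tau$, and no member of $S$ contains $0$. The former would make $W(\vec c,\tau,\sigma)$ false. The latter makes $W(\vec c,\tilde\tau,\tilde\sigma)$ true.

Finally, take a positive thread and values $\vec c,\tau,\sigma$ such that $\Ch(\tau,\sigma)$ holds there and $W(\vec c,\tau,\sigma)$ is true. We claim that the record of this thread passes through all finite prefixes of $\tau\oplus\sigma$. Let it be a prefix $r$. If $r$ has length $2j$, the machine appends some $a$ and writes it to cell $j$, so $a=\tau(j)$. If $r$ has length $2j+1$, then $(r,\sigma(j))$ is eventually certified, for otherwise $W(\vec c,\tau,\sigma)$ would be false. Hence $\sigma(j)\neq0$, this value is revealed, and the machine appends it. This proves the claim.

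So all prefixes of $\tau\oplus\sigma$ are in $S$, and $\top$ wins $\Run(\tau\oplus\sigma)$ in $P(\vec c\,)$. Every move of the environment is eventually recorded, so the actual run is a $\top$-delay of that run. It is therefore won by $\top$ as well. Negative threads are handled in the same way, with $\neg W$ in place of $W$ and the players exchanged.

\subsection{Proof of the completeness part of Theorem \ref{main}}

In this subsection $A\vdash B$ means that $\clm[\T_0]$ proves $A\to B$. By L1 we may reason as in affine logic; this includes weakening and contraposition but not contraction. By L2, the $\forall$-rule and their contrapositives, the blind quantifiers have their usual introduction and elimination rules. In particular, terms may be substituted for the free variables of a theorem. Let $\Diamond$ be the dual of $\Box$. Call $C$ {\bf reusable} if $C\vdash\st C$.

\begin{lemma}\label{tools}
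Assume that $x$ is not free in $C$ in clauses (b)--(d).

(a) If $A\wedge B\vdash C$, then $\Box A\wedge\Box B\vdash\Box C$ and $\Box A\wedge\Diamond B\vdash\Diamond C$.

(b) Elementary formulas, formulas $K(t)$, formulas $\st A$, and conjunctions of reusable formulas are reusable. We have $\st A\vdash A$. If $C$ is reusable, then $C\vdash\pall xC$ and $C\vdash C\wedge C$.

(c) $K(s)\wedge s=t\vdash K(t)$. If $C\wedge A\vdash B$, then $C\wedge\ada xA\vdash\ada xB$ and $C\wedge\ade xA\vdash\ade xB$.

(d) If $C$ is reusable and $C\wedge K(x)\vdash A$, then $C\vdash\pall xA$.
\end{lemma}

\begin{proof}
The first half of (a) follows from the $\Box$-rule and L4. For the second, apply the first to $A\wedge\neg C\vdash\neg B$. Clause (b) follows from L5, L7, (a) and the first formula of L6. By L3, $\ada xA$ is equivalent to $\forall x(K(x)\to A)$ and $\ade xA$ to $\exists x(K(x)\wedge A)$; in particular, $K(t)$ is equivalent to $\exists y(K(y)\wedge y=t)$. This gives (c). Clause (d) follows from (a), (b) and $\pall xK(x)$.
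\end{proof}

Thus all operators are provably monotone. We may therefore replace elementary subformulas by $\T_0$-equivalent ones, and we do so without comment.

\begin{lemma}\label{pr}
Let $f$ be primitive recursive in $\beta$, expressed by a term for which $\T_0$ proves its defining equations. Then $D(\beta)\wedge K(x_1)\wedge\ldots\wedge K(x_n)\vdash K(f(\vec x))$.
\end{lemma}

\begin{proof}
Use induction on the definition of $f$. The antecedent $C$ is reusable. Zero, successor and projections are covered by the Basic axioms, and $\beta$ itself by $\st A\vdash A$ and L3. For composition, duplicate $C$ and substitute. Suppose $f(\vec x,0)=g(\vec x)$ and $f(\vec x,y')=h(\vec x,y,f(\vec x,y))$. The induction hypothesis and Lemma \ref{tools}(c) give
\[C\vdash K(f(\vec x,0)),\qquad C\wedge K(y)\vdash K(f(\vec x,y))\to K(f(\vec x,y')).\]
By Lemma \ref{tools}(d) and Induction with $\alpha=\lambda y.f(\vec x,y)$, we get $C\vdash\ada yK(f(\vec x,y))$. Now apply L3.
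\end{proof}

Fix the formula $X$. For each general letter $P$ of $X$, pick a fresh predicate variable $W_P$. Let $H$ be the conjunction of the formulas $H_P(W_P)$, and $M$ the conjunction of the formulas $\Mono(W_P)$. If $X$ has no general letters, both are $0=0$. Note that $H$ is reusable.

For each subformula $A$ of $X$ or $\neg X$ we define an elementary formula $\elz{A}(\tau,\sigma)$, its {\bf limit elementarization}. Informally, it says that $\top$ wins $A$ if the choices of $\bot$ are those stored in $\tau$ and the choices of $\top$ are those stored in $\sigma$. Write $\elz{A}$ for $\elz{A}(\tau,\sigma)$, and $\elz{A}_i$ for $\elz{A}(\tau_i,\sigma_i)$, where $i$ is a number term or a function variable. Put $a=\tau_0(0)$ and $b=\sigma_0(0)$. Elementary atoms are left unchanged, and
\begin{align*}
\elz{P(\vec t\,)}&=W_P(\vec t,\tau,\sigma), & \elz{\forall vA}&=\forall v\elz{A},\\
\elz{A\wedge B}&=\elz{A}_0\wedge\elz{B}_1, & \elz{\pall xA}&=\forall x\elz{A}_x,\\
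\elz{A\sqcap B}&=(a=1\to\elz{A}_1)\wedge(a>1\to\elz{B}_1), & \elz{\ada xA}&=\forall x(a=x'\to\elz{A}_1),\\
\elz{\st A}&=\forall\xi\elz{A}_\xi\quad(\xi\mbox{ fresh}).
\end{align*}
Negated atoms and the disjunctive operators are treated so as to ensure that, for all $A$,
\begin{equation}\label{dual}
\elz{\neg A}(\tau,\sigma)=\neg\elz{A}(\sigma,\tau).
\end{equation}
For instance, $\elz{\ade xA}$ is $\exists x(b=x'\wedge\elz{A}_1)$, and $\elz{\cost A}$ is $\exists\xi\elz{A}_\xi$.

\begin{lemma}\label{key}
$H\wedge\Ch(\tau,\sigma)\wedge\elz{A}\vdash A$.
\end{lemma}

\begin{proof}
Write $\Ch$ for $\Ch(\tau,\sigma)$ and $\Ch_i$ for $\Ch(\tau_i,\sigma_i)$. By L6,
\begin{equation}\label{split}
\Ch\vdash\pall x\Ch_x,\qquad \Ch\vdash\Ch_0\wedge\Ch_1,\qquad \Ch\vdash\Cell(a,b)\wedge\Ch_1.
\end{equation}
We use induction on $A$. By substitution, the induction hypothesis for a formula $F$ gives
\begin{equation}\label{ih}
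H\wedge\Ch_i\vdash\elz{F}_i\to F.
\end{equation}

{\em Literals.} An elementary literal is its own elementarization. For $P(\vec t\,)$, instantiate the first conjunct of $H_P(W_P)$. For $\neg P(\vec t\,)$, instantiate the second with $\tau$ and $\sigma$ exchanged.

{\em The cases $\forall vF$ and $\exists vF$} follow from the induction hypothesis by the quantifier rules.

{\em The cases $F\wedge G$ and $F\vee G$.} Duplicate $H$. From (\ref{split}) and (\ref{ih}) obtain $(\elz{F}_0\to F)\wedge(\elz{G}_1\to G)$, and use monotonicity of $\wedge$ or $\vee$.

{\em The cases $\pall xF$ and $\pex xF$.} We have $H\vdash\pall xH$. So (\ref{split}), (\ref{ih}) and Lemma \ref{tools}(a) give $H\wedge\Ch\vdash\pall x(\elz{F}_x\to F)$. By L7, $\elz{A}$ implies $\pall x\elz{F}_x$ in the first case and $\pex x\elz{F}_x$ in the second. Apply Lemma \ref{tools}(a) again.

{\em The cases $\ada xF$ and $\ade xF$.} For the first, let $C$ be $H\wedge\Ch_1\wedge\elz{A}$. Then $C\wedge a=x'\vdash F$ by (\ref{ih}). Hence $C\wedge\ada x(a=x')\vdash A$ by Lemma \ref{tools}(c), and $\Cell(a,b)$ supplies $\ada x(a=x')$. For the second, $\elz{A}$ implies $b\neq0\wedge\forall x(b=x'\to\elz{F}_1)$ in $\T_0$. From $b\neq0$ and $\Cell(a,b)$ we get $\ade x(b=x')$, and finish by Lemma \ref{tools}(c) in the same way.

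{\em The cases $F\sqcap G$ and $F\sqcup G$.} Using $K(0)$ and $K(1)$, we have $\ada x(a=x')\vdash(a=1)\sqcap(a>1)$. Using the third Basic axiom, we have $\ade x(b=x')\vdash(b=1)\sqcup(b>1)$. In the first case $\elz{A}$ says that $a=1$ implies $\elz{F}_1$ and $a>1$ implies $\elz{G}_1$. In the second it implies the same of $b$, and also $b\neq0$. So the claim follows from (\ref{split}) and (\ref{ih}) by the affine rules for $\sqcap$ and $\sqcup$, in which the two alternatives share one copy of $\Ch_1$.

{\em The case $\st F$.} The formula $C=H\wedge\forall\xi\elz{F}_\xi$ is reusable, and $C\wedge\exists\xi\Ch_\xi\vdash F$ by (\ref{ih}). Lemma \ref{tools}(a) gives $C\wedge\st\exists\xi\Ch_\xi\vdash\st F$. Apply the first Thread axiom.

{\em The case $\cost F$.} The formula $C=H\wedge\elz{F}_\xi$ is reusable, and $C\wedge\Ch_\xi\vdash F$. Lemma \ref{tools}(a) gives $C\wedge\cost\Ch_\xi\vdash\cost F$. Apply the second Thread axiom, and then $\exists$-elimination on $\xi$.
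\end{proof}

Next we describe how a machine fills a memory. Consider a game $\Ch(\sigma,\tau)\to E$ with $E$ elementary. In it the machine writes to $\sigma$, the environment reveals values of $\tau$, and the legal moves do not depend on $E$. Given $e$ and $\beta$, let machine $e$ play against the following environment. At step $n$, if $\beta(n)=\seq{z,c}+1$ and this is the first value of $\beta$ of the form $\seq{z,\cdot}+1$, it reveals $c+1$ for cell $z$. It makes no other moves.

Let $f(e,z,n)$ be the first value that $e$ writes to cell $z$ within $n$ steps, or $0$ if there is none. This function is primitive recursive in $\beta$. Let $\Phi(e,\beta)(z)$ be the nonzero value of $f(e,z,\cdot)$ if there is one, and $0$ otherwise. We define $\Sol_X(e)$ as the universal closure, in all variables except $e$, of the elementary formula
\[M\to\elz{X}\bigl(\beta^{\#},\Phi(e,\beta)\bigr).\]

\begin{lemma}\label{sol}
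$K(e)\wedge\Sol_X(e)\vdash X$.
\end{lemma}

\begin{proof}
Let $\sigma$ stand for $\Phi(e,\beta)$, and let $C$ be the reusable formula $D(\beta)\wedge K(e)$. Put $\alpha=\lambda n.(1\mathbin{\dot-}f(e,z,n))$. Lemmas \ref{pr} and \ref{tools}(d) give $C\wedge K(z)\vdash\pall nK(\alpha(n))$. In $\T_0$, $\sigma(z)\neq0$ implies $\exists n(\alpha(n)=0)$. So Infinite Search and L3 give
\[C\wedge K(z)\wedge\sigma(z)\neq0\vdash\exists n\bigl(K(n)\wedge\alpha(n)=0\bigr).\]
For such an $n$ we have $\sigma(z)=(f(e,z,n)\mathbin{\dot-}1)'$. Another copy of $C\wedge K(z)$ yields $K(f(e,z,n)\mathbin{\dot-}1)$ by Lemma \ref{pr}, and hence $\ade x(\sigma(z)=x')$. By Lemma \ref{tools}(d),
\[C\vdash\pall z\bigl(\sigma(z)=0\vee\ade x(\sigma(z)=x')\bigr).\]
Together with Lemma \ref{tools}(a), this shows that
\[K(e)\wedge D(\beta)\wedge\pall z\ada x(\beta^{\#}(z)=x')\vdash\Ch(\beta^{\#},\sigma).\]
Also $\Sol_X(e)\wedge M\vdash\elz{X}(\beta^{\#},\sigma)$. By Lemma \ref{key}, therefore, $X$ follows from $K(e)$, $\Sol_X(e)$, the matrix of (\ref{rec}), $M$ and $H$. Eliminate $\beta$ by Recording and the variables $W_P$ by Matching.
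\end{proof}

It remains to convert a machine that wins $X$ into one that satisfies $\Sol_X$. We get the conversion by applying the soundness part to Lemma \ref{key} for $\neg X$.

\begin{lemma}\label{convert}
There is a primitive recursive function $g$ such that $\T_0$ proves $\Val_X(e)\to\Sol_X(g(e))$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} to $\neg X$ with $\tau$ and $\sigma$ exchanged. By (\ref{dual}) and contraposition, $\clm[\T_0]$ proves
\begin{equation}\label{back}
X\to\Bigl(H\to\bigl(\Ch(\sigma,\tau)\to\elz{X}(\tau,\sigma)\bigr)\Bigr).
\end{equation}
By Section \ref{sound}, a fixed machine $\T_0$-provably wins (\ref{back}) under every interpretation and valuation.

Argue in $\T_0$. Fix values of the free variables of $X$, and values of the $W_P$ that satisfy $M$. Interpret $P(\vec c\,)$ as the following game. All runs are legal. Each player has its own memory, and its move $z.a$, with $a>0$, puts $a$ into its cell $z$. Other moves, and later moves for an already filled cell, are ignored. Let $\tilde\tau$ and $\tilde\sigma$ be the eventual memories of $\bot$ and $\top$, with $0$ in unfilled cells. Player $\top$ wins iff $W_P(\vec c,\tilde\tau,\tilde\sigma)$. The winner depends only on the two players' own sequences of moves, so the game is static.

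Under this interpretation $H$ is won by a fixed machine. To win $\Ch(\tau,\sigma)\wedge W_P(\vec x,\tau,\sigma)\to P(\vec x)$, write to $\Ch$ whatever the environment puts into its memory, and put into one's own memory whatever is revealed. If $\Ch(\tau,\sigma)$ holds, then $\tilde\tau\subseteq\tau$ and $\sigma\subseteq\tilde\sigma$. So $W_P(\vec x,\tau,\sigma)$ implies $W_P(\vec x,\tilde\tau,\tilde\sigma)$ by $\Mono(W_P)$. The same strategy wins $\Ch(\sigma,\tau)\wedge\neg W_P(\vec x,\tau,\sigma)\to\neg P(\vec x)$. There it ensures $\tilde\sigma\subseteq\sigma$ and $\tau\subseteq\tilde\tau$, so that $W_P(\vec x,\tilde\tau,\tilde\sigma)$ would imply $W_P(\vec x,\tau,\sigma)$. The strategy does not depend on $\vec x,\tau,\sigma$ or $W_P$, and Fact \ref{known} turns it into a machine for $H$.

Assume $\Val_X(e)$. Applying Fact \ref{known}(a) twice to (\ref{back}), we get a machine $g(e)$ that wins $\Ch(\sigma,\tau)\to\elz{X}(\tau,\sigma)$ for all $\tau,\sigma$. Its code does not depend on the values fixed above. Given $\beta$, consider the play that defines $\Phi(g(e),\beta)$, and take $\tau=\beta^{\#}$ and $\sigma=\Phi(g(e),\beta)$. The environment moves legally in this play, and hence so does $g(e)$. Every written value agrees with $\sigma$, and every nonzero value of $\tau$ is revealed. So $\Ch(\sigma,\tau)$ holds. Since $g(e)$ wins, $\elz{X}(\tau,\sigma)$ is true.
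\end{proof}

Now suppose $\T\vdash\Val_X(e)$ for a numeral $e$, and let $k$ be the numeral for $g(e)$. Then $\T\vdash\Sol_X(k)$ by Lemma \ref{convert}. The Basic axioms give $K(k)$. By Lemma \ref{sol}, $\clm[\T]$ proves $X$. This completes the proof of Theorem \ref{main}.

\subsection{The relation to {\bf CLA9}}

\begin{corollary}\label{cons}
$\clm[\T]$ is conservative over $\T$ for elementary formulas. For sentences of the language of {\bf CLA9}, the systems $\clm[\T_0]$ and {\bf CLA9} have the same theorems.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} and the meaning of $\Val_E$ for elementary $E$. Let $X$ be a sentence of the language of {\bf CLA9}. Its legal runs have bounded length, so $\Val_X(e)$ need only speak of environments that make finitely many moves. Hence, up to the spelling of moves, it is $\T_0$-equivalent to the first-order formula ``$e$ wins $X$'' of \cite{cla8}. By Theorem 4.1 of \cite{cla8}, {\bf CLA9} proves $X$ iff $\pa$ proves that formula for some numeral $e$. Since $\T_0$ is conservative over $\pa$, Theorem \ref{main} gives the same condition for $\clm[\T_0]$.
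\end{proof}

\section{$\clm^+$, a theory of provable validity}

Let $\clm^+[\T]$ be $\clm[\T]$ with the {\bf Constructivization} rule of \cite{cla8},
\[\frac{\exists xE(x)}{\ade xE(x)}\,,\]
whose premise must be an elementary sentence.

\begin{theorem}\label{plus}
For any base $\T$ and formula $X$, $\clm^+[\T]$ proves $X$ iff $\T\vdash\exists e\Val_X(e)$.
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{plus}}

Use induction on the proof. In Section \ref{sound}, the machine for the conclusion of a rule is obtained primitive recursively from the machines for its premises, and $\T_0$ verifies this with the codes as variables. So only Constructivization is new. By the induction hypothesis $\T$ proves $\exists xE(x)$. Inside $\T$, take a witness $c$. The machine whose only move is $c$ wins $\ade xE(x)$.

\subsection{Proof of the completeness part of Theorem \ref{plus}}

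If $\T\vdash\exists e\Val_X(e)$, then $\T$ proves the sentence $\exists e\Sol_X(e)$ by Lemma \ref{convert}. Constructivization gives $\ade e\,\Sol_X(e)$, and L3 turns this into $\exists e(K(e)\wedge\Sol_X(e))$. Now $X$ follows by Lemma \ref{sol}.

\section{$\clm$ with the $\omega$-rule}

Let $\T_\omega$ be the least base closed under the $\omega$-rule, which infers $\forall xE(x)$ from $E(0),E(1),\ldots$. Call a formula {\bf first-order} if it has no predicate variables and no quantifiers over functions. Such a formula may contain general letters and free function variables. So this class includes the ordinary formulas of CoL built with our operators.

\begin{theorem}\label{omega}
(a) A first-order formula without $\st$ and $\cost$ is valid iff it is provable in $\clm[\T_\omega]$.

(b) The set of valid first-order sentences without general letters is $\Sigma^1_1$-hard. Hence no system with a $\Pi^1_1$ set of theorems is sound and complete for these sentences. This applies to $\clm[\T_\omega]$, and to every system that is recursively enumerable in true first-order arithmetic.
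\end{theorem}

\subsection{Proof of clause (a) of Theorem \ref{omega}}

All theorems of $\T_\omega$ are true, so soundness follows from Theorem \ref{main}. Conversely, let $X$ be valid. By Lemma \ref{convert}, $\Sol_X(k)$ is true for some numeral $k$. By Lemma \ref{sol} it suffices to show that $\T_\omega$ proves it. By the $\omega$-completeness theorem \cite{orey}, it suffices to show that it holds in every model of $\T_0$ whose numbers are standard. In such a model we may regard the functions as actual functions.

Fix values in the model for $\beta$, the free variables of $X$ and the $W_P$, and suppose $M$ holds in the model. Extend each $W_P$ to all pairs of functions as follows. Let $W_P^*(\vec c,\tilde\tau,\tilde\sigma)$ be true iff the model contains $\tau,\sigma$ with $\tilde\tau\subseteq\tau$, $\sigma\subseteq\tilde\sigma$ and $W_P(\vec c,\tau,\sigma)$. Then $\Mono(W_P^*)$ is true, and $W_P^*$ agrees with $W_P$ on the functions of the model.

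Since $\Sol_X(k)$ is true, $\elz{X}(\beta^{\#},\Phi(k,\beta))$ is true with $W_P^*$ in place of $W_P$. By our assumption on $X$, this formula is arithmetical. It applies the $W_P$ only to functions denoted by terms, and these functions belong to the model. So it holds in the model.

\subsection{Proof of clause (b) of Theorem \ref{omega}}

Let $U$ be a primitive recursive tree of finite sequences of numbers. Write $|u|$ for the length of a coded sequence $u$, and $(u)_n$ for its entry number $n$. Consider the first-order sentence
\[X_U\ =\ \cost\,\forall m\exists u\Bigl(u\in U\wedge|u|=m\wedge\pall n\ade c\,\bigl(n<m\to c=(u)_n\bigr)\Bigr).\]
The environment has no legal moves in it. A thread is won iff the machine chooses a value $c_n$ there for every $n$, and $(c_0,c_1,\ldots)$ is an infinite branch of $U$. So, if $X_U$ is valid, $U$ has an infinite branch.

Conversely, consider the machine that goes through all nonempty finite sequences $(c_0,\ldots,c_n)$. For each one, it chooses $c_n$ in conjunct $n$, in the threads extending $1^{c_0}0\ldots1^{c_n}0$. For fixed $n$ these strings are pairwise incomparable, so the moves are legal. Every infinite sequence is played in some thread. So this machine wins $X_U$ if $U$ has an infinite branch.

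Having an infinite branch is a $\Sigma^1_1$-complete property of primitive recursive trees, and a $\Sigma^1_1$-hard set is not $\Pi^1_1$. Finally, $\T_\omega$ is $\Pi^1_1$ and true first-order arithmetic is $\Delta^1_1$, so the systems named in clause (b) have $\Pi^1_1$ sets of theorems.

\begin{thebibliography}{99}

\bibitem{al} M. Abadi and L. Lamport. {\em The existence of refinement mappings}. {\bf Theoretical Computer Science} 82 (1991), pp. 253--284.

\bibitem{arvind} Arvind, R. Nikhil and K. Pingali. {\em I-structures: data structures for parallel computing}. {\bf ACM Transactions on Programming Languages and Systems} 11 (1989), pp. 598--632.

\bibitem{blass} A. Blass. {\em A game semantics for linear logic}. {\bf Annals of Pure and Applied Logic} 56 (1992), pp. 183--220.

\bibitem{cook} S. Cook. {\em Soundness and completeness of an axiom system for program verification}. {\bf SIAM Journal on Computing} 7 (1978), pp. 70--90.

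\bibitem{Jap03} G. Japaridze. {\em Introduction to computability logic}. {\bf Annals of Pure and Applied Logic} 123 (2003), pp. 1--99.

\bibitem{tcs2} G. Japaridze. {\em From truth to computability II}. {\bf Theoretical Computer Science} 379 (2007), pp. 20--52.

\bibitem{fin} G. Japaridze. {\em In the beginning was game semantics}. In: {\bf Games: Unifying Logic, Language, and Philosophy}. Springer, 2009, pp. 249--350.

\bibitem{cla4} G. Japaridze. {\em Introduction to clarithmetic I}. {\bf Information and Computation} 209 (2011), pp. 1312--1354.

\bibitem{cla5} G. Japaridze. {\em Introduction to clarithmetic II}. arXiv:1004.3236.

\bibitem{cla8} G. Japaridze. {\em Introduction to clarithmetic III}. arXiv:1008.0770.

\bibitem{lbcs} G. Japaridze. {\em A logical basis for constructive systems}. {\bf Journal of Logic and Computation} 22 (2012), pp. 605--642.

\bibitem{newface} G. Japaridze. {\em A new face of the branching recurrence of computability logic}. {\bf Applied Mathematics Letters} 25 (2012), pp. 1585--1589.

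\bibitem{taming} G. Japaridze. {\em The taming of recurrences in computability logic through cirquent calculus, Parts I and II}. {\bf Archive for Mathematical Logic} 52 (2013), pp. 173--259.

\bibitem{cl18} G. Japaridze. {\em A propositional cirquent calculus for computability logic}. arXiv:2406.05879.

\bibitem{baby} G. Japaridze. {\em Do not throw out the baby: Clarithmetics as alternatives to weak arithmetics}. arXiv:2603.26040.

\bibitem{lif} V. Lifschitz. {\em Calculable natural numbers}. In: {\bf Intensional Mathematics}. North-Holland, 1985, pp. 173--190.

\bibitem{orey} S. Orey. {\em On $\omega$-consistency and related properties}. {\bf Journal of Symbolic Logic} 21 (1956), pp. 246--252.

\bibitem{troelstra} A. S. Troelstra (ed.). {\bf Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344. Springer, 1973.

\bibitem{xu} W. Xu and S. Liu. {\em The parallel versus branching recurrences in computability logic}. arXiv:1107.2284.

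\end{thebibliography}
\end{document}
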